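# A short proof of the minimax rates for federated private functional mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chakraborty and Vuursteen stated the minimax rates for estimating the mean of a random curve under heterogeneous federated differential privacy, for independent and for common designs. We treat both designs with one estimator and one hard family. The lower bound uses only the covariance of the score, so no tail estimates for scores are needed. We recover their independent-design theorem with fewer logarithms and a weaker condition on $\delta$. We also show that their common-design formula is the minimax rate when the sample paths are only bounded. For Hölder paths that formula is too large, and the same proof gives the correct rate.

## 1. Setting and result

Fix $\alpha>0$, $0\le\beta\le\alpha$ and $R>0$. For $\gamma>0$ and $k=\lceil\gamma\rceil-1$, let $H^\gamma$ be the Hölder ball of functions on $[0,1]$ with
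$$\max_{j\le k}\|g^{(j)}\|_\infty+\sup_{t\ne t'}\frac{|g^{(k)}(t)-g^{(k)}(t')|}{|t-t'|^{\gamma-k}}\le R .$$
Let $H^0$ be the set of continuous functions bounded by $R$. A random curve $X$ is *admissible* if $X\in H^\beta$ almost surely and its mean $f=\mathbb EX$ lies in $H^\alpha$. The model stated in [1] is $\beta=\alpha>1/2$.

Server $s\in\{1,\dots,S\}$ holds $n_s$ records, and $N=\sum_s n_s$. All records are independent. A record on server $s$ is
$$Z=(\zeta_j,Y_j)_{j\le m_s},\qquad Y_j=X(\zeta_j)+\xi_j .$$
Each record has its own copy of $X$. The $\xi_j$ are i.i.d. $N(0,1)$, and $X,\zeta,\xi$ are independent. There are two designs.

- **Independent design:** the $\zeta_j$ are i.i.d. uniform on $[0,1]$.
- **Common design:** $m_s=m$ for all $s$, and $\zeta_j=j/m$.

Each server uses its own records and its own randomness to release a transcript $T_s$. The release must be $(\varepsilon_s,\delta_s)$-private: if the datasets $z,z'$ differ in one record, then
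$$\mathbb P(T_s\in\cdot\mid z)\le e^{\varepsilon_s}\,\mathbb P(T_s\in\cdot\mid z')+\delta_s .$$
As in [1], $0<\varepsilon_s\le\bar\varepsilon$ for a constant $\bar\varepsilon$. We take $0<\delta_s<1$ and write $\delta'=\min_s\delta_s$. The minimax risk is
$$\mathcal R=\inf\ \sup_{X\text{ admissible}}\mathbb E\|\hat f(T_1,\dots,T_S)-f\|_2^2 ,$$
where the infimum is over private releases and estimators.

For real $d\ge1$ put
$$a_s(d)=n_s\wedge\frac{n_s^2\varepsilon_s^2}{d},\qquad b_s(d)=\frac{m_s}{d}\wedge d^{2\beta},\qquad G(d)=\sum_s a_s(d)\,b_s(d).$$
At resolution $1/d$, $a_s$ is the effective number of records and $b_s$ is the precision of one record. Define $D\ge1$ by
$$D^{2\alpha}=\min_{d\ge1}\,\max\{d^{2\alpha},G(d)\}.$$
Let $\Delta=0$ in the independent design and $\Delta=m^{-2\alpha}$ in the common design.

**Theorem.** *The following hold in both designs.*

*(a) If $\sum_s(\delta_s/\varepsilon_s)^2\le K/D$, then $\mathcal R\gtrsim D^{-2\alpha}+\Delta$.*

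*(b) $\mathcal R\lesssim\log^3(2D)\log(2/\delta')\,D^{-2\alpha}+\Delta$. If $\beta=0$, then $\log^3(2D)$ can be replaced by $\log(2D)$.*

Constants depend only on $\alpha,\beta,R,\bar\varepsilon$, and in (a) on $K$. Section 6 deduces the main theorems of [1] and explains two corrections that their statements need.

## 2. Previous work and what is new

Cai and Yuan [3] found the non-private rates. The heterogeneous private rates are Theorems 1 and 2 of Cai, Chakraborty and Vuursteen [1], which build on their work on regression [2]. I know of no other proof in that generality. Xue, Lin and Yu [4] obtained the homogeneous independent-design rate over Sobolev classes, using multi-round noisy gradient descent. Chen, Chen, Song and Awan [5] compared two procedures on a common grid. For noiseless data they showed that smoothing before privatizing is asymptotically better than the reverse order.

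The proof in [1] uses two estimators, namely clipped Daubechies wavelets and bagged local polynomials. It also uses two hard families and an enlarged class of protocols. Its longest part consists of three Fisher information bounds, each with its own exponential moment estimate for inner products of scores.

Three changes remove most of this work.

1. **We bound the first moment of the transcript's score.** Privacy confines each server's score to a ball, up to an excess that is small in $L^1$ (Lemma 1). This needs only a covariance bound. It suffices because the estimator may be assumed bounded.
2. **The four-term minimum of [1] is the product $a_sb_s$.** The factor $a_s$ comes from one lemma that does not depend on the model. The factor $b_s$ comes from writing one record's score as a conditional expectation in two ways.
3. **We clip whole resolution levels in the $L^2$ norm of the design measure.** The clipping radius then bounds both sensitivity and variance, in either design.

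The result is also stronger. The factor $\log^5N$ in the independent-design upper bound of [1] becomes $\log^3(2D)$. The condition on $\delta$ is weaker, and all $\alpha>0$ and $\beta\in[0,\alpha]$ are covered.

Several ingredients are classical. The closing integration by parts is that of van Trees [6], used for privacy in [7, 2]. The resampling step comes from tracing and score attacks [8, 9]. Writing a score as a conditional expectation is the device of Blachman [10]. The piecewise polynomial spaces are those of Alpert [11], and level-dependent inverse-variance weights are used in [1].

## 3. Preliminaries

In a Euclidean space, $[x]_\rho$ denotes the projection of $x$ onto the centred ball of radius $\rho$. Thus $|x-[x]_\rho|=(|x|-\rho)_+$.

**The number $D$.** We use two facts:
$$G(d)\ge D^{2\alpha}\quad\text{for all }1\le d<D,\tag{1}$$
$$G(d)\le 4D^{2\alpha}\quad\text{for some integer }1\le d\le D.\tag{2}$$
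The first follows from the definition. For the second, take a minimizer $d_0$ in the definition of $D$ and put $d=\lfloor d_0\rfloor$. Since $d^2G(d)$ is nondecreasing, $G(d)\le4G(d_0)$.

**Hölder balls.** We use only the following two properties, for $\gamma\in\{\alpha,\beta\}$. Put $r=\lfloor\alpha\rfloor+1$.

**(H1)** Each $g\in H^\gamma$ is bounded by $R$. On any interval of length $u$, it is uniformly within $Cu^\gamma$ of a polynomial of degree less than $r$. This is Taylor's theorem.

**(H2)** Fix $\phi\in C_c^\infty(0,1)$ with $\|\phi\|_2=1$. For an integer $d\ge1$, the functions $\phi_k(t)=\sqrt d\,\phi(dt-k+1)$, $1\le k\le d$, are orthonormal and have disjoint supports. Write $f_x=\sum_kx_k\phi_k$. There is a constant $c_0>0$ such that
$$|x|_\infty\le2c_0d^{-\gamma-1/2}\quad\Longrightarrow\quad f_x\in H^\gamma .$$
This follows from $\|f_x^{(j)}\|_\infty\lesssim|x|_\infty d^{j+1/2}$ and the inequality $1\wedge v\le v^q$ for $0<q\le1$.

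**Two textbook results.** These are used only in the upper bound.

**(G)** *Gaussian mechanism* [12, Theorem A.1]. Let $\varepsilon,\delta\in(0,1)$. Suppose that replacing one record moves a statistic by at most $v$ in Euclidean norm. Then adding $N(0,\sigma^2I)$ noise with $\sigma=2v\sqrt{\log(2/\delta)}/\varepsilon$ makes it $(\varepsilon,\delta)$-private.

**(C)** *Concentration* [13, Theorems 5.6 and 6.2]. The bound $\mathbb P(V>\mathbb EV+vt)\le e^{-t^2/2}$ holds for $t\ge0$ if $V$ is a $v$-Lipschitz function of a standard Gaussian vector. It also holds if $V$ is a function of independent variables with bounded differences $c_j$, where $\sum_jc_j^2\le v^2$.

## 4. The lower bound

### 4.1 What privacy does to a score

**Lemma 1.** *Let $T$ be an $(\varepsilon,\delta)$-private release of i.i.d. records $Z_1,\dots,Z_n$. Let $\psi(Z_1)\in\mathbb R^d$ have mean zero and covariance at most $\lambda I$. Put*
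$$A=\mathbb E\Big[\sum_i\psi(Z_i)\Bigm|T\Big],\qquad\rho=n(e^\varepsilon-1)\sqrt\lambda .$$
*Then*
$$\mathbb E|A|^2\le nd\lambda\qquad\text{and}\qquad\mathbb E(|A|-\rho)_+\le2n\delta\sqrt{d\lambda}.$$

*Proof.* The first bound is Jensen's inequality.

For the second, let $P,P'$ be the output laws on two neighbouring datasets, and let $|F|\le M$. Integrating the privacy inequality over level sets gives $PF_+\le e^\varepsilon P'F_++\delta M$ and $PF_-\ge e^{-\varepsilon}P'F_--\delta M$. Hence
$$PF\le P'F+(e^\varepsilon-1)P'|F|+2\delta M.\tag{3}$$

Let $u(T)=A/|A|$ if $|A|>\rho$, and $u(T)=0$ otherwise. Fix $i$, and let $T'$ be the output when $Z_i$ is replaced by an independent copy. Then $T'$ has the law of $T$ and is independent of $Z_i$.

Apply (3) to $F(t)=\langle u(t),\psi(Z_i)\rangle$, conditionally on the records and the copy, with $M=|\psi(Z_i)|$. By independence, $\mathbb EF(T')=0$ and $\mathbb E|F(T')|\le\sqrt\lambda\,\mathbb E|u(T')|$. Therefore
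$$\mathbb E\langle u(T),\psi(Z_i)\rangle\le(e^\varepsilon-1)\sqrt\lambda\;\mathbb P(|A|>\rho)+2\delta\sqrt{d\lambda}.$$
Summing over $i$ gives
$$\mathbb E\big[|A|\,\mathbf 1\{|A|>\rho\}\big]\le\rho\,\mathbb P(|A|>\rho)+2n\delta\sqrt{d\lambda}.\qquad\square$$

**Lemma 2.** *For each server $s$, let $A_s$ be as in Lemma 1, with covariance bound $\lambda_s$. If $\sum_s(\delta_s/\varepsilon_s)^2\le K/d$, then*
$$\mathbb E\Big|\sum_sA_s\Big|\lesssim\Big(\sum_sd\,a_s(d)\,\lambda_s\Big)^{1/2}.$$

*Proof.* Put $v_s=d\,a_s(d)\lambda_s=(n_sd\wedge n_s^2\varepsilon_s^2)\lambda_s$. Write $A_s=A_s'+A_s''$, where $A_s'=[A_s]_{\rho_s}$ if $n_s\varepsilon_s^2\le d$, and $A_s'=A_s$ otherwise. In both cases Lemma 1 gives
$$\mathbb E|A_s'|^2\lesssim v_s,\qquad\mathbb E|A_s''|\le2\sqrt{d\,v_s}\;\delta_s/\varepsilon_s .$$
The $A_s$ are independent and have mean zero. Centring the two parts separately, we get
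$$\mathbb E\Big|\sum_sA_s\Big|\le\Big(\sum_s\mathbb E|A_s'|^2\Big)^{1/2}+2\sum_s\mathbb E|A_s''| .$$
By Cauchy–Schwarz, the last term is at most $4(K\sum_sv_s)^{1/2}$. $\square$

### 4.2 Proof of part (a)

**The grid term.** In the common design, use (H2) with $d=m$ and every $x_k=c_0m^{-\alpha-1/2}$. The deterministic curves $f_x$ and $-f_x$ are admissible and vanish on the grid, so they give the same law of the data. Hence
$$\mathcal R\ge\|f_x\|_2^2=c_0^2m^{-2\alpha}.$$
It remains to prove $\mathcal R\gtrsim D^{-2\alpha}$. In the common design we may now assume $D<m$.

**The hard family.** Take the integer $d\le D$ from (2). Let $W\in[-1,1]^d$ have i.i.d. coordinates with density $\cos^2(\pi w/2)$, and put $\eta_k=\pi\tan(\pi W_k/2)$. Then $\mathbb E\eta=0$ and $\mathbb E\eta\eta^\top=\pi^2I$. For every $C^1$ function $v$ on the cube, integration by parts gives
$$\mathbb E\,\partial_kv(W)=\mathbb E[v(W)\,\eta_k].\tag{4}$$

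Set
$$\kappa=c_0d^{-\beta-1/2},\qquad h=c\,d^{-1/2}D^{-\alpha},$$
where the constant $c\in(0,c_0]$ is chosen below. For $\theta\in[-h,h]^d$, let
$$X=f_{\theta+\kappa W}.$$
Since $h\le c_0d^{-\alpha-1/2}\le\kappa$, (H2) shows that $X$ is admissible. Its mean is $f_\theta$.

**The score of one record.** On server $s$, let
$$q_x(z)=\prod_{j\le m_s}(2\pi)^{-1/2}e^{-(y_j-f_x(\zeta_j))^2/2}.$$
A record has density $p_\theta(z)=\mathbb E\,q_{\theta+\kappa W}(z)$ with respect to the design law times Lebesgue measure. This is a mixture of Gaussians with bounded means, so dominated convergence justifies the differentiations below. By (4),
$$\nabla_\theta p_\theta(z)=\mathbb E\big[\nabla_\theta\,q_{\theta+\kappa W}(z)\big]=\kappa^{-1}\,\mathbb E\big[q_{\theta+\kappa W}(z)\,\eta\big].$$
Divide by $p_\theta(z)$ and use Bayes' formula. With $\Phi=(\phi_1,\dots,\phi_d)$, the score $\psi_s=\nabla_\theta\log p_\theta$ has the two forms
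$$\psi_s(Z)=\mathbb E_\theta\Big[\sum_j\xi_j\Phi(\zeta_j)\Bigm|Z\Big]=\mathbb E_\theta\big[\eta/\kappa\bigm|Z\big].$$
In particular it has mean zero.

The covariance of $\sum_j\xi_j\Phi(\zeta_j)$ is diagonal, with entries $\sum_j\mathbb E\phi_k(\zeta_j)^2$. In the independent design these equal $m_s$. In the common design they are at most $(m/d+1)\,d\|\phi\|_\infty^2\lesssim m$, because $d<m$. The covariance of $\eta/\kappa$ is $\pi^2\kappa^{-2}I$. Conditional expectation can only decrease covariance, so
$$\operatorname{Cov}_\theta\psi_s(Z)\preceq C\,(m_s\wedge d^{2\beta+1})\,I=C\,d\,b_s(d)\,I.\tag{5}$$

**Conclusion.** Fix private releases and an estimator $\hat f$, with worst-case risk $\mathcal E$. Let $\hat\theta_k$ be $\langle\hat f,\phi_k\rangle$ truncated to $[-h,h]$, and put $g(\theta)=\mathbb E_\theta\hat\theta$. Truncation does not increase the error. By the inequalities of Jensen and Bessel,
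$$|g(\theta)-\theta|^2\le\mathbb E_\theta|\hat\theta-\theta|^2\le\mathcal E .$$

Let $A_s=\mathbb E_\theta[\sum_i\psi_s(Z_{si})\mid T_s]$, where the $Z_{si}$ are the records of server $s$. Differentiate the joint density of the records, and then condition on the transcripts. Since the servers are independent,
$$\operatorname{div}g(\theta)=\mathbb E_\theta\Big\langle\hat\theta,\sum_{s,i}\psi_s(Z_{si})\Big\rangle=\mathbb E_\theta\Big\langle\hat\theta,\sum_sA_s\Big\rangle .$$
We have $|\hat\theta|\le h\sqrt d=cD^{-\alpha}$, and Lemma 2 applies because $d\le D$. With (5) and (2), it gives
$$\operatorname{div}g(\theta)\le cD^{-\alpha}\cdot C_1d\sqrt{G(d)}\le2C_1c\,d .$$
The constant $C_1$ does not depend on $c$ or $\theta$. Choose $c$ so that $2C_1c\le1/2$.

Finally, draw $\theta=hW$ with a fresh copy of $W$. By (4) and Cauchy–Schwarz,
$$\frac d2\le\mathbb E\operatorname{div}\big(\theta-g(\theta)\big)=\frac1h\,\mathbb E\langle\theta-g(\theta),\eta\rangle\le\frac{\pi\sqrt{d\,\mathcal E}}{h}.$$
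Hence $\mathcal E\ge h^2d/(4\pi^2)=c^2D^{-2\alpha}/(4\pi^2)$. $\square$

## 5. The upper bound

If $D=1$, the estimator $\hat f=0$ suffices. Otherwise choose the integer $L\ge0$ with $2^L<D\le2^{L+1}$.

Let $\mu$ be Lebesgue measure in the independent design, and the uniform probability on the grid in the common design. In this section $\|\cdot\|$ is the norm of $L^2(\mu)$.

**Blocks.** Let $V_l\subset L^2(\mu)$ consist of the functions that are polynomials of degree less than $r$ on each of the $2^l$ dyadic intervals. Put $V_{-1}=\{0\}$. Split $V_L$ into the orthogonal blocks $V_l\ominus V_{l-1}$, $0\le l\le L$, and give block $l$ the resolution $d=2^l$. If $\beta=0$, use instead the single block $V_L$, with $d=2^L$. Let $J$ be the number of blocks, so that $J\le\log_2(2D)$.

Fix a block $B$ of resolution $d$, and let $Q$ be the orthogonal projection onto it. For $t$ in the support of $\mu$, define $k_t\in B$ by $\langle k_t,v\rangle=v(t)$ for all $v\in B$. Then
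$$\dim B\le rd,\qquad\|QX\|\lesssim d^{-\beta},\qquad\frac1{m_s}\sum_j\|k_{\zeta_j}\|^2\lesssim d.\tag{6}$$

The second bound follows from (H1), since $Q$ annihilates $V_{l-1}$. When $l=0$ or $\beta=0$, it follows from $\|X\|\le R$.

In the common design, the left side of the third bound equals $\dim B$. In the independent design, equivalence of norms on polynomials and rescaling give $\|v\|_\infty^2\lesssim d\|v\|^2$ on $B$. So in that design $\|k_t\|^2\lesssim d$ for every $t$.

**One record.** Summarize a record on server $s$ by
$$U=\frac1{m_s}\sum_jY_jk_{\zeta_j}\in B .$$
In both designs $\mathbb E[U\mid X]=QX$, so $\mathbb EU=Qf$. Write $U=QX+F+\Gamma$, where
$$F=\frac1{m_s}\sum_jX(\zeta_j)k_{\zeta_j}-QX,\qquad\Gamma=\frac1{m_s}\sum_j\xi_jk_{\zeta_j}.$$

Given the design, $\|\Gamma\|$ is a Lipschitz function of $\xi$. Its mean and its Lipschitz constant are both at most $m_s^{-1}(\sum_j\|k_{\zeta_j}\|^2)^{1/2}\lesssim\sqrt{d/m_s}$.

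In the common design $F=0$. In the independent design, given $X$, it is an average of $m_s$ independent centred vectors of norm $O(\sqrt d)$. So $\|F\|$ has mean $O(\sqrt{d/m_s})$ and bounded differences $O(\sqrt d/m_s)$.

Since $d^{-\beta}\vee\sqrt{d/m_s}=b_s(d)^{-1/2}$, (6) and (C) give
$$\mathbb P\big(\|U\|>C_2\,b_s(d)^{-1/2}(1+t)\big)\le2e^{-t^2/2}\qquad(t\ge0).$$
Set
$$t_0^2=2(\alpha+1)\log(2D),\qquad\tau_s=C_2\,b_s(d)^{-1/2}(1+t_0).$$
As $1/b_s(d)\le d<D$, the bias caused by clipping is
$$\big\|\mathbb E[U]_{\tau_s}-Qf\big\|\le\mathbb E(\|U\|-\tau_s)_+\lesssim\sqrt D\int_{t_0}^\infty e^{-t^2/2}\,dt\lesssim D^{-\alpha}.\tag{7}$$

**One server.** For each block, server $s$ releases
$$M_s=\frac1{n_s}\sum_{i=1}^{n_s}[U_i]_{\tau_s}+\tau_s\sigma_s\Xi_s,\qquad\sigma_s=\frac{4\sqrt{J\log(2/\delta_s)}}{n_s(\varepsilon_s\wedge\frac12)} .$$
Here $\Xi_s$ is a standard Gaussian vector in the block, independent across blocks and servers.

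Divide each block's clipped average by its radius $\tau_s$, and concatenate the $J$ results. Replacing one record moves this vector by at most $2\sqrt J/n_s$. By (G), the whole release is $(\varepsilon_s,\delta_s)$-private.

Put $\ell=\log(2D)\log(2/\delta')$. Then
$$\mathbb E\|M_s-\mathbb EM_s\|^2\le\tau_s^2\Big(\frac1{n_s}+rd\,\sigma_s^2\Big)\lesssim\frac{J\ell}{a_s(d)\,b_s(d)}.\tag{8}$$

**All servers.** Estimate $Qf$ by the weighted average
$$\frac1{G(d)}\sum_sa_s(d)\,b_s(d)\,M_s .$$
Its bias is $O(D^{-\alpha})$ by (7). By (8), independence and (1), its variance is $\lesssim J\ell/G(d)\le J\ell D^{-2\alpha}$.

Let $\tilde f$ be the sum of these estimates over the $J$ orthogonal blocks. By (H1), the distance from $f$ to $V_L$ is $O(2^{-L\alpha})=O(D^{-\alpha})$. Therefore
$$\mathbb E\|\tilde f-f\|^2\lesssim J^2\ell\,D^{-2\alpha}.\tag{9}$$
This proves (b) for the independent design.

**From the grid to the interval.** Consider the common design. If $m<r$, then $\Delta\gtrsim1$ and $\hat f=0$ suffices. Otherwise, extend a function $v$ on the grid as follows. On the cell $((j-1)/m,j/m]$, let $\mathcal Iv$ be the polynomial of degree less than $r$ that interpolates $v$ at a fixed set of $r$ consecutive grid points containing $j/m$.

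The Lagrange weights on each cell are bounded by $r^r$, and each grid point serves at most $2r$ cells. Hence $\|\mathcal Iv\|_2\lesssim\|v\|$. Since $\mathcal I$ reproduces polynomials of degree less than $r$, (H1) gives $\|\mathcal If-f\|_2\lesssim m^{-\alpha}$. Thus
$$\|\mathcal I\tilde f-f\|_2\lesssim\|\tilde f-f\|+m^{-\alpha},$$
and (9) proves (b) with $\hat f=\mathcal I\tilde f$. $\square$

## 6. The theorems of Cai, Chakraborty and Vuursteen

Assume, as in [1], that $\alpha>1/2$. Then $D\le D^{2\alpha}\le1\vee G(1)\le N$. So the logarithmic factor in (b) is polylogarithmic in $N$ and $1/\delta'$.

### The condition on δ

We read the hypothesis of [1] as holding on each server, which is how its proofs use it:
$$\delta_s\le\frac12,\qquad\delta_s\log(1/\delta_s)\lesssim\Big(\frac{n_s}{m_s}\wedge\sqrt{\frac{n_s}{m_s}}\Big)\frac{\varepsilon_s^2}{N}.\tag{10}$$
The first inequality excludes the spurious solutions near $\delta_s=1$. Condition (10) implies $\delta_s/\varepsilon_s\lesssim\sqrt{n_s}/N$. Hence $\sum_s(\delta_s/\varepsilon_s)^2\lesssim1/N\le1/D$, and part (a) applies.

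The statements in [1] print the condition only for $\delta'=\min_s\delta_s$, which cannot suffice. Take two servers with $n_s=m_s=n$ and $\varepsilon_s=1/n$, and let $\delta_1=1/2$ and $\delta_2=n^{-10}$. The printed condition holds, and both claimed rates are of order one. But the first server may publish each record independently with probability $1/2$, which makes the risk polynomially small in $n$.

### Independent design

**Corollary 1** (Theorem 2 of [1]). *Let $\beta=\alpha$ and assume (10). Let $D_*\ge1$ solve*
$$D_*^{2\alpha}=\min_{1\le d\le D_*}\sum_s\min\Big\{\frac{n_sm_s}{d},\ \frac{m_sn_s^2\varepsilon_s^2}{d^2},\ d^{2\alpha}n_s,\ d^{2\alpha-1}n_s^2\varepsilon_s^2\Big\}.$$
*Then, in the independent design,*
$$D_*^{-2\alpha}\lesssim\mathcal R\lesssim\log^3(2N)\log(2/\delta')\,D_*^{-2\alpha}.$$

*Proof.* The summand is $a_s(d)b_s(d)$. So $G\ge D_*^{2\alpha}$ on $[1,D_*]$, with equality somewhere. For $d>D_*$ we have $d^{2\alpha}>D_*^{2\alpha}$. Hence $D=D_*$. $\square$

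### Common design

Theorem 1 of [1] gives the rate $D_*^{-2\alpha}$, where $D_*\ge1$ now solves
$$D_*^{2\alpha}=m^{2\alpha}\wedge\sum_s\min\{n_s,\ n_s^2\varepsilon_s^2/D_*\}.\tag{11}$$

**Corollary 2** (Theorem 1 of [1], with the class of paths corrected). *Consider the common design and assume (10).*

*(i) For a Hölder mean and bounded paths ($\beta=0$),*
$$D_*^{-2\alpha}\lesssim\mathcal R\lesssim\log(2N)\log(2/\delta')\,D_*^{-2\alpha}.$$

*(ii) For Hölder paths ($\beta=\alpha$), this upper bound still holds, but the lower bound can fail by a power of $N$. Up to logarithms, the correct rate is the independent-design rate plus $m^{-2\alpha}$.*

*Proof.* (i) For $\beta=0$, the function $G$ is nonincreasing and equals $\sum_sa_s$ on $[1,m]$. By (11), $D_*\le m$ and $G(D_*)\ge D_*^{2\alpha}$, so $D\ge D_*$. If $D_*<m$, then $G(D_*)=D_*^{2\alpha}$, so $D=D_*$. In all cases $D_*=D\wedge m$, and the Theorem gives both bounds.

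(ii) The upper bound holds because $H^\alpha\subset H^0$. The correct rate is given by the Theorem with $\beta=\alpha$.

To see that the lower bound in (i) can fail, take
$$S=1,\qquad n_1=n,\qquad m=n^2,\qquad\varepsilon_1=n^{-1/2},\qquad\delta_1=n^{-6}.$$
Then (10) holds, and (11) gives $D_*^{-2\alpha}=n^{-2\alpha/(2\alpha+1)}$. However,
$$G(d)=\min\{n^3d^{-2},\ nd^{2\alpha-1}\}\ge n\qquad\text{for }1\le d\le n,$$
and $d^{2\alpha}\ge n$ for $d\ge n$. Since $G(1)=n$, we get $D^{2\alpha}=n$. Part (b) then gives $\mathcal R\lesssim n^{-1}\log^4n$, which is smaller than $D_*^{-2\alpha}$ by a power of $n$. $\square$

The discrepancy comes from the random curves in the common-design lower bound of [1]. They are sums of bumps with height of order one and width of order $1/D_*$. Such curves are bounded, but they lie in no fixed Hölder ball, so that construction belongs to case (i). When the same class of paths is used in both designs, the only extra cost of a common grid, up to logarithms, is the interpolation error $m^{-2\alpha}$.
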